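\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\corr}{\operatorname{corr}}

\title{Product-Type Bounds for Gaussian Maxima under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the product formulas of Glaz and Johnson, which approximate the probability that many correlated two-sided normal tests all accept by conditioning each test on a few earlier ones. The formula of order one is \v{S}id\'ak's bound and holds for every correlation matrix. The formulas of higher order are used to set genome-wide significance thresholds, but they have been justified only under dependence conditions. Our first result shows that some condition is needed. At every order $k\ge2$ and every level $\alpha$ the formula can fail with $k+1$ positively correlated tests, and its worst-case familywise error is $\alpha+\alpha^2/2+o(\alpha^2)$. Our second result determines, up to a logarithmic factor, the correction that makes the formula of order two universally valid. If each test has a small level $p$, the formula raised to the power $1+Cp\log^{5/2}(1/p)$ is a lower bound for every number of tests and every correlation matrix, whereas the power $1+C^{-1}p\log^{1/2}(1/p)$ does not suffice. It follows that the Poisson approximation to the probability that a smooth Gaussian process stays in a band is conservative up to the same correction, with no stationarity or mixing assumption.
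\end{abstract}

\section{Introduction}\label{sec:intro}

A genome-wide association study tests about a million markers, typically each at the two-sided level $5\times10^{-8}$. Under the null hypotheses the test statistics are approximately jointly normal, and those of neighboring markers are strongly correlated. The familywise error rate (FWER) of a common threshold is then a normal integral in a million dimensions. Thresholds are therefore often derived from formulas that involve only two or three statistics at a time.

Two such formulas are known to be valid for every correlation matrix, and they use different features of the problem. The bound of \citet{sidak1967} multiplies the acceptance probabilities of the tests. It takes credit for distant tests that reject together by chance, but it ignores correlation. The bound of \citet{hunter1976} and \citet{worsley1982} adds the probabilities that a test rejects while its neighbor accepts. It takes credit for the correlation between neighbors, but not for chance coincidences. The product formula of order two takes credit for both, by multiplying the conditional probabilities that a test accepts given that its neighbor does. The formula of order $k$ conditions on $k-1$ neighbors.

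\citet{glaz1984} proved that these formulas are lower bounds when the absolute statistics are multivariate totally positive of order two. For normal statistics this means that, after changes of sign, the inverse correlation matrix has no positive off-diagonal entry \citep{karlin1981}. \citet{block1992} replaced total positivity by a monotone sub-Markov condition. \citet{moskvina2008} based an effective number of tests on a formula of order two for general patterns of linkage disequilibrium, and \citet{dickhaus2013} and \citet{halle2020} developed related thresholds under the sub-Markov condition. These conditions are restrictive or hard to check in large problems, whereas \v{S}id\'ak's inequality and its extension by \citet{royen2014} need none. This leaves two questions. Are the formulas of higher order also valid for every correlation matrix? If not, how must they be corrected?

Our first result answers the first question in the negative and gives the size of the failure (Theorems~\ref{thm:fail} and~\ref{thm:worst}). A statistic that is a positive combination of two others must reject whenever both of them reject in the same direction. Given that it accepts, the other two therefore rarely reject together, although the product formula treats them as independent. This already happens when one tests two disjoint subgroups and their union. In the worst case the formula gains nothing over the additive bound, to second order in the nominal level.

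Our second result answers the second question (Theorem~\ref{thm:main}). Let $p$ be the level of each test. Cutting the sequence of tests into blocks and applying Royen's inequality shows that it suffices to raise the formula of order two to the power $1+3p^{1/2}$. Each cut costs $p$, because the test at the cut is counted twice, and this prevents the argument from doing better than $p^{1/2}$. We remove that cost by making each cut along a short separating segment. The additive bound is applied to the separator and the multiplicative bound to the two sides. A cut is then essentially free unless every test on the separator rejects, and we show that the probability of this event is repaid by the slack in the additive bound. Repeating the cut on dyadic scales gives the power $1+p^{1+o(1)}$, which is optimal.

Combining blockwise product bounds with Bonferroni-type bounds goes back at least to \citet{costigan1996}. Separating long blocks by short ones is Bernstein's classical device, which is used under mixing conditions in extreme value theory \citep{leadbetter1983}. The counterexample is elementary, although we have not seen it recorded. To our knowledge, the sharp worst case in Theorem~\ref{thm:worst}, the estimate for separators in Lemma~\ref{lem:sep} and the rate in Theorem~\ref{thm:main} are new.

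Section~\ref{sec:setting} defines the formulas, Section~\ref{sec:method} describes a calibration that is valid for every correlation matrix, and Section~\ref{sec:theory} states the results. Section~\ref{sec:applications} applies them to genome-wide thresholds and to Gaussian processes, and Section~\ref{sec:discussion} lists what remains open.

\section{Setting and product formulas}\label{sec:setting}

Let $X_1,\dots,X_m$ be centered and jointly normal, with unit variances and an arbitrary, possibly singular, correlation matrix $R$. For a threshold $c>0$ write
\[
A_i=\{|X_i|\le c\},\qquad Q=\P(A_1\cap\dots\cap A_m),\qquad p=2\{1-\Phi(c)\},\qquad \eps=e^{-c^2/2}.
\]
We say that index $i$ \emph{exceeds} if $|X_i|>c$. The test that rejects at the exceeding indices has FWER $1-Q$ under the global null, and at most $1-Q$ when only some of the means are zero. We use the standard bounds
\begin{equation}\label{eq:mills}
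(2/\pi)^{1/2}\,\frac{c\,\eps}{1+c^2}\le p\le(2/\pi)^{1/2}\,\frac{\eps}{c},
\end{equation}
so that $\eps$ is of order $p\log^{1/2}(1/p)$ for small $p$.

The product formula of order $k$ is
\[
\gamma_k=\prod_{i=1}^m\P\Bigl(A_i\Bigm|\bigcap_{\max(1,\,i-k+1)\le j<i}A_j\Bigr).
\]
It equals $Q$ when $m\le k$. The formula of order two also has a version for trees. Give each $i\ge2$ a parent $j(i)<i$, call the resulting tree $\cT$, and put
\[
h_i=\P(A_{j(i)}\setminus A_i),\qquad H=\sum_{i=2}^m h_i,\qquad \Lambda=p+H,\qquad
\gamma_{\cT}=(1-p)\prod_{i=2}^m\Bigl(1-\frac{h_i}{1-p}\Bigr).
\]
The \emph{chain} is the tree with $j(i)=i-1$, for which $\gamma_{\cT}=\gamma_2$. Each connected component of the set of exceeding indices has exactly one vertex nearest to the root, so $\Lambda$ is the expected number of components. This gives the Hunter--Worsley bound, the first of the two inequalities
\begin{equation}\label{eq:hunter}
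Q\ge1-\Lambda,\qquad \gamma_{\cT}\le e^{-\Lambda}.
\end{equation}
The second follows from $1-x\le e^{-x}$.

We use two further published results. The first is the Gaussian correlation inequality \citep{royen2014,latala2017}: if $Z$ is standard normal in $\R^d$ and $K_1,K_2$ are closed convex sets that are symmetric about the origin, then
\begin{equation}\label{eq:gci}
\P(Z\in K_1\cap K_2)\ge\P(Z\in K_1)\,\P(Z\in K_2).
\end{equation}
It applies to any two intersections of the events $A_i$. The second is the identity of \citet{plackett1954}, by which the derivative of a bivariate normal distribution function with respect to the correlation is the density. For standard normal $X$ and $X'$ with correlation $\cos\theta$, $0\le\theta\le\pi/2$, it gives
\begin{align}
h(\theta):=\P(|X|\le c<|X'|)&=\frac1\pi\int_0^\theta\bigl\{e^{-c^2/(1+\cos u)}-e^{-c^2/(1-\cos u)}\bigr\}\,du\le\frac{\theta\eps}{\pi},\label{eq:h}\\
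\P(X\le y<X')&=\frac1{2\pi}\int_0^\theta e^{-y^2/(1+\cos u)}\,du\le\frac{\theta e^{-y^2/2}}{2\pi}.\label{eq:up}
\end{align}
Moreover $h(\theta)\le p$, and $h(\theta)/\theta\to\eps/\pi$ as $\theta\to0$, uniformly for $c$ in compact subsets of $(0,\infty)$.

\section{A calibration with two bounds}\label{sec:method}

A formula $\gamma$ calibrates the test by allowing any threshold at which $\gamma\ge1-\alpha$. This controls the FWER when $Q\ge\gamma$, an inequality that can fail. We replace it by
\begin{equation}\label{eq:corrected}
Q\ge e^{-(1+\eta)\Lambda}\ge\gamma_{\cT}^{\,1+\eta},
\end{equation}
where $\eta$ depends on $c$ alone. By Proposition~\ref{prop:tree} and Theorem~\ref{thm:main}, one may take $\eta=3p^{1/2}$ for any tree when $p\le0.01$, and $\eta=600c^4\eps$ for the chain when $c\ge6$. Since \eqref{eq:hunter} and \eqref{eq:corrected} bound the same number, any threshold in the stated range with
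\begin{equation}\label{eq:rule}
\Lambda\le\max\Bigl\{\alpha,\ \frac{-\log(1-\alpha)}{1+\eta}\Bigr\}
\end{equation}
has FWER at most $\alpha$. Evaluating $\Lambda$ takes $m-1$ one-dimensional integrals of the form \eqref{eq:h}, and uses no correlations other than those along the tree. Table~\ref{tab:guarantees} compares the calibrations.

\begin{table}[t]
\centering
\caption{Calibrations of a common two-sided threshold at nominal level $\alpha$. The last column refers to all $m$ and all correlation matrices.}\label{tab:guarantees}
\small
\begin{tabular}{@{}lccl@{}}
\toprule
Calibration & Uses correlation & Multiplicative & Worst-case FWER\\
\midrule
\v{S}id\'ak & no & yes & $\alpha$\\
Hunter--Worsley & yes & no & at most $\alpha$\\
Product formula, order $k\ge2$ & yes & yes & $\alpha+\alpha^2/2+o(\alpha^2)$ (Theorem~\ref{thm:worst})\\
Corrected rule \eqref{eq:rule} & yes & yes & at most $\alpha$\\
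\bottomrule
\end{tabular}
\end{table}

\section{Theoretical guarantees}\label{sec:theory}

We begin with the failure of the uncorrected formulas and then turn to the size of the necessary correction. Appendices~A--C contain the proofs.

\subsection{Are the product formulas always lower bounds?}

They are not, even for the smallest number of tests at which they are not exact.

\begin{theorem}\label{thm:fail}
\begin{enumerate}[label=(\roman*)]
\item For every $k\ge2$ and every $c>0$ there is a positive definite correlation matrix of size $k+1$, with positive entries, for which $Q<\gamma_k$.
\item If $X_1$ and $X_3$ are independent and $X_2=(X_1+X_3)/\sqrt2$, then $Q<\gamma_2$ for all sufficiently large $c$.
\end{enumerate}
\end{theorem}

Part (ii) describes the statistics of two disjoint subgroups of equal size and of their union. Choosing the tree that maximizes $\gamma_{\cT}$ does not help, because the chain is one of the candidates. To measure the failure, let
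\[
s_k(\alpha)=\sup\{1-Q:\ \gamma_k\ge1-\alpha\},
\]
where the supremum is over $m$, $R$ and $c$.

\begin{theorem}\label{thm:worst}
For every $k\ge2$ and $\alpha\in(0,1)$,
\[
\alpha<s_k(\alpha)\le-\log(1-\alpha).
\]
For each fixed $k\ge2$, $s_k(\alpha)=\alpha+\alpha^2/2+o(\alpha^2)$ as $\alpha\to0$.
\end{theorem}

The upper bound uses only an additive inequality, and the theorem says that it is attained to second order. Raising the order $k$ does not reduce the worst case. The extremal examples have $p$ within a logarithmic factor of $\alpha$, which leaves room for a much better statement when $p\ll\alpha$.

\subsection{The cost of removing the dependence conditions}

A single cut into blocks gives a first correction, which holds for every tree.

\begin{proposition}\label{prop:tree}
If $p\le0.01$, then for every $m$, $R$ and $\cT$,
\[
Q\ge\exp\{-(1+3p^{1/2})\Lambda\}.
\]
\end{proposition}

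The square root comes from balancing two losses. In blocks of expected count $\delta$, the additive bound has relative error of order $\delta$, and the cuts have relative cost $p/\delta$. Our main result shows that this balance does not give the true order.

\begin{theorem}\label{thm:main}
Let $c\ge6$ and let $\cT$ be the chain.
\begin{enumerate}[label=(\roman*)]
\item For every $m$ and every correlation matrix $R$,
\[
Q\ge\exp\{-(1+600\,c^4\eps)\Lambda\}\ge\gamma_2^{\,1+600c^4\eps}.
\]
\item There are $m$ and $R$ with $Q<\gamma_2^{\,1+\eps/10}$. Such examples exist with $\gamma_2$ arbitrarily small.
\end{enumerate}
\end{theorem}

By \eqref{eq:mills}, the smallest $\eta$ for which $Q\ge\gamma_2^{1+\eta}$ always holds lies between constant multiples of $p\log^{1/2}(1/p)$ and $p\log^{5/2}(1/p)$. In particular it is $p^{1+o(1)}$. Part (i) places no restriction on the correlations, which may be of either sign, close to one, or of long range.

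The main step is to bound the probability that every test on a long segment rejects. On that event the sequence cannot be flat, so it crosses higher levels many times. A Gaussian shift turns each repeated crossing of a higher level into a repeated crossing of the level $c$. Repeated crossings of $c$ are exactly what the additive bound counts in excess.

\section{Applications}\label{sec:applications}

\subsection{Genome-wide thresholds}

Suppose that a formula of order two, for any tree, gives $\gamma_{\cT}\ge0.95$ at a per-marker level $p\le5\times10^{-8}$. Then $3p^{1/2}<0.0007$, and Proposition~\ref{prop:tree} bounds the FWER by $1-0.95^{1.0007}<0.05004$. Within the normal model, such thresholds are thus justified to this accuracy for every pattern of linkage disequilibrium. Rule~\eqref{eq:rule} removes the remaining excess. It allows $\Lambda$ up to $0.0512$, where the Hunter--Worsley bound allows $0.05$. At this level the proposition is the better numerical tool. We have not optimized the constant in Theorem~\ref{thm:main}, which improves on the proposition only when $c$ is about $8$ or larger.

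\subsection{Gaussian processes}

Let $X(t)$, $t\in[0,1]$, be a centered Gaussian process with unit variance and continuous paths. Define its length $L$ as the supremum over partitions of $\sum_i\arccos|\corr\{X(t_{i-1}),X(t_i)\}|$. For a smooth process, $L\eps/\pi$ is Rice's expected number of exits from $[-c,c]$. The classical lower bound on the probability of staying in this band is $1-p-L\eps/\pi$ \citep{davies1977,naiman1986,efron1997}, which is void for long processes. The Poisson approximation $\exp(-L\eps/\pi)$ is a limit theorem under mixing conditions \citep{leadbetter1983}. In one direction it holds without them.

\begin{corollary}\label{cor:process}
If $L<\infty$ and $c\ge6$, then
\[
\P\Bigl(\sup_{0\le t\le1}|X(t)|\le c\Bigr)\ge\exp\Bigl\{-(1+600\,c^4\eps)\Bigl(p+\frac{L\eps}{\pi}\Bigr)\Bigr\}.
\]
The statement is false if $600c^4\eps$ is replaced by $\eps/10$.
\end{corollary}

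\section{Discussion}\label{sec:discussion}

\v{S}id\'ak's inequality has no exact analogue in the product formulas of higher order. The formula of order two nevertheless becomes a universal bound after a correction that is almost linear in the level of a single test. The two findings concern different regimes. With a few nearly collinear statistics the formula can exceed its level, although at nominal $0.05$ its FWER is never above $0.0513$. With a very small per-test level the excess is negligible, whatever the correlations.

Two gaps remain. The bounds in Theorem~\ref{thm:main} differ by a factor of order $c^4$, and we have not determined the exact power of the logarithm. Also, its proof uses long separating segments, which a general tree need not contain. For general trees we know only that the best correction lies between the orders $p\log^{1/2}(1/p)$ and $p^{1/2}$. All our results concern two-sided tests with a common threshold and exactly normal statistics.

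\appendix

\section*{Appendix A: Proofs of Theorems~\ref{thm:fail} and~\ref{thm:worst}}

\paragraph{The planar example.} Let $Z=(Z_1,Z_2)$ be standard normal and $X(t)=Z_1\cos t+Z_2\sin t$. For $0<\ell\le\pi/2$ and $m\ge2$, put $\theta=\ell/(m-1)$, $X_i=X((i-1)\theta)$ and $h=h(\theta)$. If $0\le s<r<t\le\ell$, then
\[
X(r)=\frac{\sin(t-r)X(s)+\sin(r-s)X(t)}{\sin(t-s)}.
\]
The two coefficients are positive, and their sum is $\cos\{(s+t)/2-r\}/\cos\{(t-s)/2\}\ge1$. Hence $\{i:X_i>c\}$ and $\{i:X_i<-c\}$ are intervals. Let $B$ be the event that both are nonempty. Since $|X(s)-X(t)|\le2\sin(\ell/2)|Z|$,
\[
\P(B)\le\beta:=\exp\Bigl\{-\frac{c^2}{2\sin^2(\ell/2)}\Bigr\}.
\]
The number of runs of exceeding indices is at most two, is at most one off $B$, and has mean $p+(m-1)h$. Therefore
\begin{equation}\label{eq:planarQ}
Q\le1-p-(m-1)h+\beta.
\end{equation}
For $i\ge2$, the conditioning event in the $i$th factor of $\gamma_k$ is contained in $A_{i-1}$, and by \eqref{eq:hunter} it has probability at least $1-p-(k-2)h$. When this is positive, the factor is at least $1-h/\{1-p-(k-2)h\}$. Now take $\ell=\pi/3$, so that $\beta=\eps^4$, and let $m\to\infty$. Then $(m-1)h\to\eps/3$. With $y=\eps/\{3(1-p)\}$ we obtain
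\begin{equation}\label{eq:planarlimit}
\liminf_m\gamma_k\ge\gamma_\infty:=(1-p)e^{-y},\qquad \limsup_m Q\le(1-p)(1-y)+\eps^4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
For $m=k+1$ let $E=A_2\cap\dots\cap A_k$. Then $\gamma_k=\P(E\cap A_1)\P(E\cap A_{k+1})/\P(E)$, and inclusion--exclusion gives
\begin{equation}\label{eq:difference}
\gamma_k-Q=\frac{\P(E\setminus A_1)\,\P(E\setminus A_{k+1})}{\P(E)}-\P(E\cap A_1^c\cap A_{k+1}^c).
\end{equation}

(i) Use the planar example with $\ell=k\theta$. Off $B$ the exceeding indices form one interval. So the last event in \eqref{eq:difference} is contained in $B$, and $(A_2\setminus A_1)\setminus B\subseteq E\setminus A_1$. The same holds at the other end. Thus $\gamma_k-Q\ge(h-\beta)^2-\beta$ whenever $h\ge\beta$. As $\theta\to0$ we have $h\sim\theta\eps/\pi$ and $\beta=o(\theta^2)$. Hence $\gamma_k>Q$ for small $\theta$, uniformly for $c$ in compact subsets of $(0,\infty)$. The correlations are positive. Both $\gamma_k$ and $Q$ are continuous in $R$, so the inequality persists for the positive definite matrix $(1-\delta)R+\delta I$ when $\delta>0$ is small.

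(ii) The last event in \eqref{eq:difference} requires $X_1$ and $X_3$ to exceed with opposite signs, which has probability $p^2/2$. So $\gamma_2-Q\ge h(\pi/4)^2-p^2/2$. Two normal variables with correlation $2^{-1/2}$ exceed together with probability $o(p)$ as $c\to\infty$. Hence $h(\pi/4)/p\to1$, and the difference is eventually positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Write the $i$th factor of $\gamma_k$ as $1-q_i$. The probability that $i$ is the first exceeding index is at most $q_i$. Hence $1-Q\le\sum_iq_i\le-\log\gamma_k$, which is the upper bound.

For strictness, let $z$ be the threshold at which $p=\alpha$. Take the planar example with $m=k+1$ and with $\theta$ so small that $\gamma_k>Q$ for all $c\in[z,z+1]$, and that $1-p-kh>1-\alpha$ at $c=z+1$. At $c=z$ we have $\gamma_k\le1-\alpha$. At $c=z+1$ we have $\gamma_k>Q>1-\alpha$ by \eqref{eq:hunter}. By continuity, some $c$ has $Q<\gamma_k=1-\alpha$.

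For small $\alpha$, choose $c$ with $\gamma_\infty=1-\alpha+\alpha^3$. By \eqref{eq:planarlimit}, $\gamma_k\ge1-\alpha$ for large $m$, and so
\[
s_k(\alpha)\ge\alpha-\alpha^3+(1-p)(e^{-y}-1+y)-\eps^4.
\]
As $\alpha\to0$ we have $c\to\infty$, because $p\le\alpha$. Then $p=o(y)$ by \eqref{eq:mills}, whence $y\sim\alpha$ and $\eps=O(\alpha)$. The right side is $\alpha+\alpha^2/2+o(\alpha^2)$, as is the upper bound.
\end{proof}

\section*{Appendix B: Proof of Theorem~\ref{thm:main}}

Throughout, $c\ge6$ and
\[
g=120\,c^2\eps.
\]
Then $3p\le g<10^{-4}$, and $2\eps^4\le pg$ by \eqref{eq:mills}. Changing signs successively, which does not affect the events $A_i$, we may assume that $\corr(X_{i-1},X_i)=\cos\theta_i$ with $\theta_i\in[0,\pi/2]$. Write $X_i=\langle u_i,Z\rangle$ with unit vectors $u_i$ and a standard normal vector $Z$.

A \emph{segment} is a set $S=\{a,\dots,b\}$ with $a\le b$. Let $N(S)$ be the number of maximal runs of exceeding indices in $S$, and put
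\begin{gather*}
H(S)=\sum_{i=a+1}^bh_i,\qquad L(S)=\sum_{i=a+1}^b\theta_i,\qquad\Lambda(S)=p+H(S)=\E N(S),\\
Q(S)=\P\{N(S)=0\},\qquad D(S)=\E\{N(S)-1\}_+,\qquad W(S)=\P(\text{every }i\in S\text{ exceeds}).
\end{gather*}
The quantity $D(S)$ is the slack in the additive bound:
\begin{equation}\label{eq:slack}
1-Q(S)=\Lambda(S)-D(S).
\end{equation}
All these quantities are unchanged when the order of the indices is reversed. Segments are \emph{consecutive} if the last index of each is the first index of the next.

\begin{lemma}\label{lem:sep}
If $H(S)\ge g$, then $W(S)\le D(S)/2+pH(S)+2\eps^4$.
\end{lemma}

\begin{proof}
Let $C_y=\{z:\langle u_i,z\rangle>y\text{ for all }i\in S\}$ and $w=\P(Z\in C_c)$. We write $\E(\,\cdot\,;C_c)$ for the expectation over the event $Z\in C_c$.

\emph{Step 1: changes of sign.} Suppose $\theta_i>0$. Given $X_{i-1}=x>c$, the variable $X_i$ is normal with nonnegative mean and variance at most one. The ratio of its probabilities of lying in $(-\infty,-c)$ and in $[-c,c]$ decreases in the mean, by the monotone likelihood ratio property. At mean zero the ratio is at most $(p/2)/(1-p)\le p$. So the probability that $i-1$ and $i$ exceed with opposite signs is at most $ph_i$. This is also true when $\theta_i=0$. Hence
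\[
W(S)\le2w+pH(S).
\]
If $w<\eps^4$ we are done. We now assume $w\ge\eps^4=e^{-2c^2}$ and prove that $w\le D(S)/4$.

\emph{Step 2: raising the level slightly.} Let $\mu=\E(Z\mid Z\in C_c)$, so that $\langle u_i,\mu\rangle>c$ for $i\in S$. Jensen's inequality gives $we^{|\mu|^2}\le\E e^{\langle\mu,Z\rangle}=e^{|\mu|^2/2}$, and so $|\mu|^2\le4c^2$. Put $r=1/(4c)$ and $v=(r/c)\mu$. Then $C_c+v\subseteq C_{c+r}$. By Jensen's inequality again,
\[
\P(Z\in C_{c+r})\ge\E\bigl(e^{-\langle v,Z\rangle-|v|^2/2};C_c\bigr)\ge we^{-\langle v,\mu\rangle-|v|^2/2}\ge we^{-1-1/(8c^2)}\ge0.366\,w.
\]

\emph{Step 3: the sequence is not flat on $C_c$.} Let $e$ be a unit vector and $V=\langle e,Z\rangle$. Split $C_{c+r}$ into its parts with $|V|\ge r$ and with $|V|<r$. The first part lies in $C_c\cap\{|V|\ge r\}$. Up to a null set, the map $z\mapsto z+r\operatorname{sign}(\langle e,z\rangle)e$ sends the second part injectively into the same set. This map preserves volume and multiplies the normal density by at least $e^{-3r^2/2}\ge0.99$. One of the two parts carries at least half of the probability, so
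\[
\P(Z\in C_c,\ |V|\ge r)\ge0.495\times0.366\,w\ge0.18\,w,\qquad\E(|V|;C_c)\ge0.045\,w/c.
\]
Take $e$ in the direction of $u_i-u_{i-1}$, whose length is $2\sin(\theta_i/2)\ge0.9\,\theta_i$. This gives
\[
\E(|X_i-X_{i-1}|;C_c)\ge0.0405\,\theta_iw/c.
\]
Let $Y_i=\min(X_i,3c)$. The difference $|X_i-X_{i-1}|-|Y_i-Y_{i-1}|$ is the length of the set of levels $y>3c$ that lie between $X_{i-1}$ and $X_i$. By \eqref{eq:up} and $w\ge e^{-2c^2}$, its expectation is at most
\[
\frac{\theta_i}{\pi}\int_{3c}^\infty e^{-y^2/2}\,dy\le\frac{\theta_ie^{-9c^2/2}}{3\pi c}\le0.0005\,\theta_iw/c.
\]
Summing over $i$,
\begin{equation}\label{eq:variation}
\E\Bigl(\sum_{i=a+1}^b|Y_i-Y_{i-1}|;C_c\Bigr)\ge\frac{L(S)\,w}{25c}.
\end{equation}

\emph{Step 4: moving repeated crossings down to the level $c$.} Fix $y=c+t$ with $0<t<2c$, and let $U(y)$ be the number of $i\in\{a+1,\dots,b\}$ with $X_{i-1}\le y<X_i$. Define
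\begin{align*}
E_i(y)&=\{c<X_{i-1}\le y<X_i,\ \text{and }X_l>y\text{ for some }a\le l<i\},\\
E_i&=\{|X_{i-1}|\le c<X_i,\ \text{and }X_l>c\text{ for some }a\le l<i\}.
\end{align*}
On $C_c$, every crossing counted by $U(y)$ other than the first occurs at an $i$ for which $E_i(y)$ holds. The shift $z\mapsto z-tu_{i-1}$ lowers $X_{i-1}$ by $t$ and lowers every other variable by at most $t$. Since $t<2c$, it maps $E_i(y)$ into $E_i$. On $E_i(y)$ it multiplies the normal density by $\exp(tX_{i-1}-t^2/2)\ge1$. Hence $\P\{E_i(y)\}\le\P(E_i)$.

The event $E_i$ and its mirror image under $Z\mapsto-Z$ are disjoint and equally likely. On either of them, a run other than the first one in $S$ starts at $i$. Therefore $2\sum_i\P(E_i)\le D(S)$, and
\begin{equation}\label{eq:crossings}
\E\{U(y);C_c\}\le w+D(S)/2\qquad(c<y<3c).
\end{equation}

\emph{Step 5: integration over levels.} On $C_c$ all the $Y_i$, $i\in S$, lie in $(c,3c]$, so
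\[
\int_c^{3c}U(y)\,dy=\sum_{i=a+1}^b(Y_i-Y_{i-1})_+\ge\frac12\sum_{i=a+1}^b|Y_i-Y_{i-1}|-c.
\]
With \eqref{eq:variation} and \eqref{eq:crossings} this gives $L(S)w/(50c)-cw\le2cw+cD(S)$, that is,
\[
w\Bigl\{\frac{L(S)}{50c^2}-3\Bigr\}\le D(S).
\]
By \eqref{eq:h}, $L(S)\ge\pi H(S)/\eps\ge120\pi c^2$. The expression in braces is then larger than $4$.
\end{proof}

The next lemma joins two segments across a separator. Its point is the term $-p$ in $\Gamma$, which cancels the cost of the cut.

\begin{lemma}\label{lem:join}
Let $K,G_1,G_2,J$ be consecutive segments with union $T$. Suppose that $g\le H(G_1),H(G_2)\le2g$ and $Q(K),Q(J)\ge1/2$, and put $\Gamma=H(G_1)+H(G_2)-p$. Then
\[
Q(T)\ge Q(K)Q(J)-\Gamma-3pg.
\]
\end{lemma}

\begin{proof}
Reversing the order if necessary, assume $W(G_2)\le W(G_1)$. If no index of $K$ exceeds, then the first index of $G_1$ does not. So by \eqref{eq:slack},
\[
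Q(K\cup G_1)\ge Q(K)-\{1-Q(G_1)-p\}=Q(K)-H(G_1)+D(G_1).
\]
By \eqref{eq:gci} and $1/2\le Q(J)\le1$, the probability that no index of $K\cup G_1\cup J$ exceeds is at least
\[
Q(K\cup G_1)\,Q(J)\ge Q(K)Q(J)-H(G_1)+D(G_1)/2.
\]
If this event occurs but some index of $T$ exceeds, then $G_2$ contains a run that touches neither of its ends. The runs in $G_2$ that do not touch its first index have expected number $H(G_2)$. One of them touches the last index exactly when that index exceeds and not every index of $G_2$ does, which has probability $p-W(G_2)$. So the expected number of runs touching neither end is $H(G_2)-p+W(G_2)$, and
\[
Q(T)\ge Q(K)Q(J)-\Gamma+D(G_1)/2-W(G_2).
\]
Finally, Lemma~\ref{lem:sep} gives $W(G_2)\le W(G_1)\le D(G_1)/2+2pg+2\eps^4\le D(G_1)/2+3pg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Step 1: dyadic induction.} We claim that, for every integer $j\ge0$ and every segment $T$ with $H(T)\le\min(1/4,\,2^{j+3}g)$,
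\begin{equation}\label{eq:induction}
Q(T)\ge e^{-\Lambda(T)}-5(j+1)g\,\Lambda(T).
\end{equation}
Write $\Lambda=\Lambda(T)$. If $H(T)\le8g$, then $\Lambda\le9g$ and $Q(T)\ge1-\Lambda\ge e^{-\Lambda}-\Lambda^2/2$, which proves \eqref{eq:induction}. This covers $j=0$.

Now let $j\ge1$ and $H(T)>8g$. Let $K$ be the longest initial segment of $T$ with $H(K)\le H(T)/2$. Let $G_1$ be the shortest following segment with $H(G_1)\ge g$, define $G_2$ after $G_1$ in the same way, and let $J$ be the remaining segment. Every $h_i$ is at most $p$. So these segments exist, $H(G_1)$ and $H(G_2)$ are below $g+p$, and $H(K)>H(T)/2-p$. It follows that $H(J)\le H(T)/2$. By \eqref{eq:hunter}, $Q(K)$ and $Q(J)$ are at least $1/2$, so Lemma~\ref{lem:join} applies. Moreover
\[
0\le\Gamma\le3g,\qquad\Lambda(K)+\Lambda(J)=\Lambda-\Gamma.
\]
The induction hypothesis for $K$ and $J$ gives
\[
Q(K)Q(J)\ge e^{-\Lambda+\Gamma}-5jg\Lambda\ge e^{-\Lambda}+\Gamma(1-\Lambda)-5jg\Lambda.
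\]
By Lemma~\ref{lem:join}, $Q(T)\ge e^{-\Lambda}-\Gamma\Lambda-3pg-5jg\Lambda$. Since $\Gamma\le3g$ and $3p\le\Lambda$, this proves \eqref{eq:induction}.

\emph{Step 2: segments with $H(T)\le1/4$.} The smallest $j$ with $2^{j+3}g\ge1/4$ satisfies $j+1\le\log_2(1/\eps)\le0.73c^2$. So \eqref{eq:induction} gives $Q(T)\ge e^{-\Lambda}-d\Lambda$ with $d=440c^4\eps<0.009$. Here $\Lambda\le1/4+p$, so $e^{\Lambda}\le1.3$, and
\[
Q(T)\ge e^{-\Lambda}(1-1.3\,d\Lambda)\ge\exp\{-(1+580c^4\eps)\Lambda(T)\}.
\]

\emph{Step 3: the whole chain.} Cut $\{1,\dots,m\}$ greedily into consecutive segments $T_1,\dots,T_n$ with $H(T_l)\le1/4$. All but the last have $H(T_l)>1/4-p>1/5$, so $n\le1+5H$. With $\Lambda=p+H$ as in the theorem,
\[
\sum_l\Lambda(T_l)=H+np\le(1+5p)\Lambda.
\]
By \eqref{eq:gci}, $Q\ge\prod_lQ(T_l)$. Since $(1+5p)(1+580c^4\eps)\le1+600c^4\eps$, Step 2 gives the first inequality of (i). The second follows from \eqref{eq:hunter}.

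(ii) Use the planar example with $\ell=\pi/3$. By \eqref{eq:mills}, $p\le0.4y$, and so $-\log\gamma_\infty\le1.41y$. By \eqref{eq:planarlimit}, $\limsup_mQ\le(1-p)(1-y+2\eps^4)$. Using $-\log(1-x)\ge x+x^2/2$,
\begin{equation}\label{eq:lower}
\liminf_m(-\log Q)\ge-\log\gamma_\infty+\frac{y^2}{2}-3\eps^4\ge(1+0.34\,y)(-\log\gamma_\infty).
\end{equation}
As $0.34y>\eps/10$ and $\liminf_m\gamma_2\ge\gamma_\infty$, we have $Q<\gamma_2^{1+\eps/10}$ for large $m$. Concatenating $n$ independent copies of such an example raises both $Q$ and $\gamma_2$ to the power $n$, which proves the last assertion.
\end{proof}

\section*{Appendix C: Proofs of Proposition~\ref{prop:tree} and Corollary~\ref{cor:process}}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Give the edge from $i$ to its parent the weight $h_i\le p$, and let $\delta=p^{1/2}$. Suppose the total weight is at least $\delta$. Choose a vertex $v$ with weight at least $\delta$ below it, all of whose children have weight less than $\delta$ below them. Each branch at $v$, including its edge to $v$, weighs less than $\delta+p$. Collect branches until their total weight first reaches $\delta$. Together with $v$ they form a subtree of weight less than $2\delta+p$, which we call a block. Remove these branches, keep $v$, and repeat. When the remaining weight is less than $\delta$, the remaining tree is the last block.

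The blocks cover all vertices and partition the edges, and there are $n\le1+H/\delta$ of them. Let $\lambda_l$ be $p$ plus the weight of block $l$. Then $\lambda_l\le2.2\delta\le0.22$ and $\sum_l\lambda_l=H+np\le(1+\delta)\Lambda$. Applying \eqref{eq:hunter} within blocks and \eqref{eq:gci} between them,
\[
-\log Q\le-\sum_l\log(1-\lambda_l)\le\sum_l\lambda_l\Bigl\{1+\frac{\lambda_l}{2(1-\lambda_l)}\Bigr\}\le(1+1.42\delta)(1+\delta)\Lambda\le(1+3\delta)\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:process}]
For the values of the process on any finite partition, \eqref{eq:h} gives $\Lambda\le p+L\eps/\pi$. Apply Theorem~\ref{thm:main}(i) along nested partitions with dense union. By continuity of the paths, the probabilities $Q$ decrease to $\P(\sup_t|X(t)|\le c)$.

For the last statement, take the planar process of Appendix~A on $[0,\pi/3]$, rescaled to $[0,1]$. It has $L=\pi/3$, and $-\log\gamma_\infty\ge p+\eps/3=p+L\eps/\pi$. Its probability of staying in the band is at most $Q$ for every $m$, so \eqref{eq:lower} contradicts the bound with $\eps/10$.
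\end{proof}

\end{document}
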